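\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ov}{\overline}
\newcommand{\Z}{{\bf Z}}
\newcommand{\K}{{\bf K}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Braid Translations and Vertex Operators\\ for Twisted Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Jing--Misra formulas for the level one $q$-vertex
operators of types $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$ and $D_4^{(3)}$.
The extremal component of a vertex operator is an eigenvector for the translations
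in the affine braid group, and its bosonic form follows from this. The proof needs
neither the coproduct of the Drinfeld generators nor their action on the evaluation
modules.
\end{abstract}

\section{Introduction}

The $q$-vertex operators of Frenkel and Reshetikhin \cite{FR} map a highest weight
module of a quantum affine algebra to the tensor product of another such module with
an evaluation module. At level one the highest weight modules of simply laced and of
twisted type are Fock spaces \cite{FJ,J}. One component of the vertex operator is then
an exponential of bosons, and the others are obtained from it by $q$-commutators.
This is the source of the integral formulas for correlation functions of vertex models.

That component was found in \cite{JMMN} for $A_1^{(1)}$, in \cite{Ko} for $A_n^{(1)}$
and in \cite{JKK} for $D_n^{(1)}$. Jing and Misra \cite[Theorems 4.1 and 4.2]{JM}
found it for the four twisted types above, and their result was applied to the
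Izergin--Korepin model in \cite{HYZ}. They first compute the leading terms of the
coproduct of every Drinfeld generator by induction. They next compute, type by type,
the matrices of all these generators on the evaluation module and on its dual.
The two computations give the commutators of the component with the Heisenberg algebra,
from which the exponentials are read off.

Here we prove both theorems, in all four types at once, without either computation.
A braid operator $T_i$ carries one extremal component to the next. Following a reduced
word for a translation, we return to the first component multiplied by a monomial,
which is found by counting simple roots in $\delta$. Since the Drinfeld generators are
translates of the Chevalley generators, it follows that the component commutes with
the currents of one sign. At level one, a comparison of lowest powers in this
commutation relation then produces the exponential.

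We use three standard results: the basic properties of Lusztig's operators \cite{L},
the construction of the Drinfeld generators from these operators by Beck and Damiani
\cite{B,D1,D2}, and the level one character formula \cite{K}. From \cite{JM} the proof
takes only the definition of the evaluation modules. The closest antecedent of the
method is the work of Khoroshkin and Tolstoy \cite{KT}, who obtain Drinfeld's
coproduct as a limit of braid twists of the standard one. Vertex operators for
Drinfeld's coproduct were bosonized in type $A$ by Ding and Iohara \cite{DI}.
We keep the standard coproduct and take no limit.

Section 2 reviews the algebras and computes the action of translations on an extremal
vector. Section 3 describes the level one modules, and Section 4 proves the theorem.
The printed formulas of \cite{JM} contain some misprints and leave some normalizations
open. We prove them in corrected form and describe the differences at the end.

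\section{The algebras $U_q(X_N^{(r)})$ and their braid operators}

Let $\al_0,\dots,\al_n$ be the simple roots, numbered as in \cite{JM}, with
$(\al_i|\al_i)=2d_i$ and null root $\delta=\sum c_i\al_i$. Put $q_i=q^{d_i}$ and
\[
h=\sum c_i,\qquad h^\vee=\sum c_id_i,\qquad \xi=\prod(-q_i)^{c_i}=(-1)^hq^{h^\vee}.
\]
The constant $\xi$ is the familiar duality shift (cf.\ \cite{AK}). The data are:
\[
\begin{array}{l|c|c|c}
&(d_0,\dots,d_n)&(c_0,\dots,c_n)&\xi\\ \hline
A_{2n-1}^{(2)}\ (n\ge3)&(1,\dots,1,2)&(1,1,2,\dots,2,1)&-q^{2n}\\
D_{n+1}^{(2)}\ (n\ge2)&(1,2,\dots,2,1)&(1,\dots,1)&(-1)^{n+1}q^{2n}\\
A_{2n}^{(2)}\ (n\ge1)&(2,1,\dots,1,\frac12)&(1,2,\dots,2)&-q^{2n+1}\\
D_4^{(3)}\ (n=2)&(1,1,3)&(1,2,1)&q^6
\end{array}
\]
Let $U=U_q'(X_N^{(r)})$ be the quantum affine algebra over $\K={\bf C}(q^{1/2})$, with
generators $e_i,f_i,t_i^{\pm1}$ and coproduct
\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad
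\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i,\qquad \Delta t_i=t_i\otimes t_i .
\]
We adjoin a square root of the central element $\gamma=\prod t_i^{c_i}$. Let $U_i$ be
the subalgebra generated by $e_i,f_i,t_i^{\pm1}$. We write
$[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$, also for fractional $m$, and $[m]$ for the
same expression in $q$. Divided powers are $e_i^{(m)}$, $f_i^{(m)}$.

The nodes $1,\dots,n$ represent the orbits of the automorphism $\sigma$ of order $r$
of the diagram $X_N$. Put $p_j=r$ if $\sigma(j)=j$ and $p_j=1$ otherwise. Let
$Q=\bigoplus_{j=1}^n\Z\al_j$, define $\la_j\in{\bf R}\otimes Q$ by
$(\la_j|\al_i)=p_j\delta_{ij}$ for $1\le i\le n$, and let
$P=\bigoplus\Z\la_j\supseteq Q$. The extended affine Weyl group contains the
translations $\tau_\be$, $\be\in P$. They act on weights of level zero by
$\tau_\be\nu=\nu-(\be|\nu)\delta$. Each has a reduced expression
\begin{equation}\label{word}
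\tau_\be=\pi s_{i_l}\cdots s_{i_1},
\end{equation}
where $\pi$ is an automorphism of the affine diagram, and $\pi=1$ if $\be\in Q$.

Let $T_i$ be Lusztig's operator $T''_{i,1}$ formed with the generators $-e_i,-f_i$.
This is the sign convention of \cite{D1,D2}. We use the following properties
\cite[5.2.2, 5.3.4, 37.1.2, 39.4]{L}.
\begin{itemize}
\item[(T1)] $T_i$ acts invertibly on integrable $U_i$-modules and commutes with their
homomorphisms. On integrable $U$-modules the $T_i$ move weights by $s_i$ and satisfy
the braid relations, and conjugation by $T_i$ induces an automorphism $T_i$ of $U$.
\item[(T2)] If $f_iu=0$ and $t_iu=q_i^{-m}u$, then $T_iu=(-1)^me_i^{(m)}u$.
If $e_iu=0$ and $t_iu=q_i^mu$, then $T_iu=q_i^mf_i^{(m)}u$.
\item[(T3)] On a tensor product,
$T_i^{-1}=\bigl(1+\sum_{m\ge1}\rho_m\,f_i^m\otimes e_i^m\bigr)(T_i^{-1}\otimes T_i^{-1})$
for certain scalars $\rho_m$.
\end{itemize}
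For dominant $\be$ put $Y^\be=\pi T_{i_l}\cdots T_{i_1}$. Lengths of dominant
translations add, so $\be\mapsto Y^\be$ extends to a homomorphism from $P$ to the
extended braid group.

Choose signs $o_1,\dots,o_n$, opposite at adjacent nodes, with $o_{n-1}=1$ for
$A_{2n-1}^{(2)}$ and $o_n=1$ for $D_{n+1}^{(2)}$. The Drinfeld generators are
\begin{equation}\label{x}
x_j^+(p_jk)=o_j^k\,Y^{-k\la_j}(e_j),\qquad x_j^-(p_jk)=o_j^k\,Y^{k\la_j}(f_j)
\qquad(1\le j\le n,\ k\in\Z),
\end{equation}
together with the Heisenberg generators $a_j(k)$, $k\ne0$, of weight $k\delta$.
In the notation of \cite{D2}, $a_j(k)=\gamma^{-k/2}H_{j,k}$. Both $x_j^\pm(k)$ and
$a_j(k)$ are zero unless $p_j\mid k$. Put $X_j^\pm(w)=\sum_kx_j^\pm(k)w^{-k}$.
We need only part of the Drinfeld relations.

\begin{theorem}\label{T:Dr} {\rm(\cite{D1}, \cite[\S\S3--4]{D2})}
The automorphisms $Y^\be$ fix the $a_j(k)$, and
\begin{align}
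Y^{\la_i}(X_j^\pm(w))&=(o_iw^{\mp p_i})^{\delta_{ij}}X_j^\pm(w),\label{YX}\\
[a_i(k),a_j(l)]&=\delta_{k+l,0}\,C_{ij}(k)\frac{\gamma^k-\gamma^{-k}}{q_j-q_j^{-1}},
\label{aa}\\
[a_i(k),X_j^\pm(w)]&=\pm C_{ij}(k)\gamma^{\mp|k|/2}w^kX_j^\pm(w).\label{aX}
\end{align}
Here $C_{ij}(k)=\frac1k\sum_{s=0}^{r-1}[k\,a'_{i,\sigma^sj}/d_i]_i\,\omega^{ks}$,
where $(a'_{ij})$ is the Cartan matrix of $X_N$ and $\omega$ is a primitive $r$th root
of unity.
\end{theorem}

The matrix $(C_{ij}(k))$, indexed by the nodes with $p_j\mid k$, is invertible. Indeed,
at $q=1$ it is a positive definite Gram matrix with rescaled rows. So the Heisenberg
algebra is nondegenerate when $\gamma=q$.

The whole construction can be repeated with $\ka e_0,\ka^{-1}f_0$ in place of
$e_0,f_0$, for any $\ka\in\K^\times$. This multiplies the Drinfeld generators of degree
$k$ by $\ka^k$. We call $\ka$ the {\it scale}, and take $\ka=1$ until
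Theorem~\ref{T:main}.

We next recall the finite dimensional module $V$ of \cite{JM}. Its basis consists of
the vectors $v_a$ whose indices occur below, and $E_{ab}v_c=\delta_{bc}v_a$. In the
three infinite series $e_i=E_{i,i+1}+E_{\ov{i+1},\ov i}$ for $0<i<n$. The other
generators are
\[
\begin{array}{lll}
A_{2n-1}^{(2)}:&e_n=E_{n\ov n},&e_0=E_{\ov12}+E_{\ov21};\\[2pt]
D_{n+1}^{(2)}:&e_n=[2]E_{n0}+E_{0\ov n},&e_0=[2]E_{\ov1\,\ov0}+E_{\ov01};\\[2pt]
A_{2n}^{(2)}:&e_n=[2]_nE_{n0}+E_{0\ov n},&e_0=E_{\ov11};\\[2pt]
D_4^{(3)}:&e_1=E_{12}+E_{\ov2\,\ov1}+E_{0\ov3}+[2]E_{30}+E_{3\ov0},
&e_2=E_{23}+E_{\ov3\,\ov2},\\[2pt]
&e_0=E_{\ov32}+E_{\ov23}+E_{\ov01}+[2]E_{\ov1\,\ov0}+E_{\ov10}.
\end{array}
\]
One gets $f_i$ from $e_i$ by exchanging $a$ and $\ov a$ for all $a\ne0,\ov0$.
The vectors $v_1,v_{\ov1}$ have weights $\la_1,-\la_1$, and $v_0,v_{\ov0}$ have weight
zero. Two properties are visible from the matrices.
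\begin{itemize}
\item[(V1)] The nonzero weights are the conjugates of $\la_1$ under the finite Weyl
group, each with multiplicity one.
\item[(V2)] If $v_a,v_b$ have nonzero weights $\nu$ and $s_i\nu=\nu+m\al_i$ (modulo
$\delta$) with $m\ge0$, then $e_i^{(m)}v_a=v_b$ and $f_i^{(m)}v_b=v_a$.
\end{itemize}
On $V^*$ the generators $e_i,f_i$ act as the transposes of $-t_i^{-1}e_i$, $-f_it_i$.
Hence the dual basis satisfies (V1), and satisfies (V2) with extra factors
$(-q_i)^{-m}$ and $(-q_i)^m$ on the two right hand sides.

From now on $W$ is $V$ or $V^*$. On $W_z=W\otimes\K[z^{\pm1}]$ the generators
$e_0,f_0$ act as $ze_0,z^{-1}f_0$, and $z$ has weight $\delta$. Fix a sign $\ep$, and
let $v$ be the basis vector of $W$ of weight $-\ep\la_1$. Define $y$ by the following
table, where $\eta=\ka q^{-h^\vee}z$.
\begin{equation}\label{y}
\begin{array}{c|cccc}
(\ep,W)&(+,V)&(+,V^*)&(-,V)&(-,V^*)\\ \hline
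v&v_{\ov1}&v_1^*&v_1&v^*_{\ov1}\\
y&\xi\eta&\eta&\eta&\xi^{-1}\eta
\end{array}
\end{equation}

Call a nonzero vector of $W_z$ of weight $\nu\notin\Z\delta$ {\it $i$-admissible} if
$\ep(\nu|\al_i)\le0$. For $m\ge1$ the element $\nu-\ep m\al_i$ is then longer than
$\nu$. By (V1),
\begin{equation}\label{end}
\nu-\ep m\al_i\ \mbox{ is not a weight of $W_z$ for any $m\ge1$.}
\end{equation}

\begin{prop}\label{P:walk}
{\rm(a)} If $\be\in P$ is dominant, with reduced expression {\rm(\ref{word})}, then
$T_{i_{k-1}}\cdots T_{i_1}v$ is $i_k$-admissible for $1\le k\le l$.

{\rm(b)} $Y^\be v=y^{\ep(\la_1|\be)}v$ for all $\be\in Q$.
\end{prop}

\pf (a) The root $\al=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$ is positive and
$\tau_\be\al=\al-(\be|\al)\delta$ is negative, so $(\be|\al)>0$. Modulo $\delta$, a
root is a combination of $\al_1,\dots,\al_n$ with coefficients of one sign. Since $\be$
is dominant, this sign is positive for $\al$. The weight $\nu$ of our vector therefore
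satisfies $\ep(\nu|\al_{i_k})=-(\la_1|\al)\le0$.

(b) We may assume that $\be$ is dominant. Let $W=V$. By (a), (\ref{end}), (T2) and
(V2), each factor $T_i$ of $Y^\be$ adds $\ep m\al_i$ to the weight, for some $m\ge0$,
and takes a basis vector to a basis vector times
\[
(-1)^mz^{m\delta_{i0}}\quad(\ep=+),\qquad\qquad q_i^mz^{-m\delta_{i0}}\quad(\ep=-).
\]
The total change of weight is $\ep(\la_1|\be)\delta$. So we return to $v$, and the
numbers $m$ belonging to the node $i$ add up to $c_i(\la_1|\be)$. The eigenvalue is thus
$((-1)^hz)^{(\la_1|\be)}$ or $(q^{h^\vee}z^{-1})^{(\la_1|\be)}$, as claimed. For $V^*$
the extra factors multiply to $\xi^{-\ep(\la_1|\be)}$. \epf

\section{Level one modules of $U_q(X_N^{(r)})$}

We recall Jing's realization \cite{J}. To match its lattice operators with the braid
operators we derive it briefly, by the classical argument of Frenkel--Kac \cite{FK}
and Lepowsky--Wilson \cite{LW}.

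Let $M$ be the direct sum of the irreducible modules $V(\La)$ of level one. Here
$\La=\La_0,\La_1$ for $A_{2n-1}^{(2)}$; $\La=\La_0,\La_n$ for $D_{n+1}^{(2)}$;
$\La=\La_n$ for $A_{2n}^{(2)}$; and $\La=\La_0$ for $D_4^{(3)}$. On $M$ we take
$\gamma^{1/2}=q^{1/2}$. The diagram automorphisms act on $M$ by permuting the highest
weight vectors $|\La\rangle$, so the extended braid group acts. We write $e^\al$ for
the operator $Y^\al$ on $M$.

A vector has {\it classical weight} $\be\in{\bf R}\otimes Q$ if $t_j$ acts on it by
$q^{(\al_j|\be)}$ for $1\le j\le n$. On such a vector let $\partial_\al$ act by
$(\al|\be)$. The operator $e^\al$ adds $\al$ to the classical weight. Let $\ov\La$ be
the classical weight of $|\La\rangle$. The {\it depth} of
$f_{i_1}\cdots f_{i_m}|\La\rangle$ is the number of factors $f_0$. Let $S$ be the
polynomial algebra in the $a_j(-k)$, $k>0$, $p_j\mid k$, and put
\[
\Gamma_j^-(w)=\exp\Bigl(\ep\sum_{k\ge1}\frac{a_j(-k)}{[k/d_j]_j}q^{-\ep k/2}w^k\Bigr),
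\qquad
\Gamma_j^+(w)=\exp\Bigl(-\ep\sum_{k\ge1}\frac{a_j(k)}{[k/d_j]_j}q^{-\ep k/2}w^{-k}\Bigr).
\]

\begin{prop}\label{P:fock}
Let $\Omega\subset M$ be the space of vectors killed by all $a_j(k)$, $k>0$.

{\rm(a)} $M=S\otimes\Omega$. The space $\Omega\cap V(\La)$ is a sum of lines
$\Omega_\be$, $\be\in\ov\La+Q$, of classical weight $\be$ and depth
$(|\be|^2-|\ov\La|^2)/2$. The operator $e^\al$ commutes with the $a_j(k)$ and maps
$\Omega_\be$ onto $\Omega_{\be+\al}$.

{\rm(b)} There are operators $Z_j$ on $\Omega$, mapping each $\Omega_\be$ onto
$\Omega_{\be+\ep\al_j}$, such that
\begin{equation}\label{X}
X_j^\ep(w)=\Gamma_j^-(w)\Gamma_j^+(w)\,Z_j\,w^{\ep\partial_{\al_j}+d_j},\qquad
e^{\la_i}Z_j=o_i^{\delta_{ij}}Z_je^{\la_i}.
\end{equation}

{\rm(c)} The operators $x_j^\ep(k)$ generate $M$ from $\Omega$.
\end{prop}

\pf (a) We use the level one character formula \cite[12.6, 12.13]{K}, which is
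unchanged by quantization \cite[33.1.3]{L}. It says that the classical weights of
$V(\La)$ form the set $\ov\La+Q$, and that the space of classical weight $\be$, graded
by depth, has Poincar\'e series
\[
t^{(|\be|^2-|\ov\La|^2)/2}\prod_{j=1}^n\prod_{l\ge1}(1-t^{p_jl})^{-1}.
\]
Its line of least depth lies in $\Omega$. By nondegeneracy this line generates an
irreducible Heisenberg module isomorphic to $S$, which has the same Poincar\'e series
and so fills the space. The claim about $e^\al$ follows from Theorem \ref{T:Dr}.

(b) By (\ref{aa}) and (\ref{aX}), the series
$\Gamma_j^-(w)^{-1}X_j^\ep(w)\Gamma_j^+(w)^{-1}$ commutes with the Heisenberg algebra.
Its coefficients therefore act on the factor $\Omega$, and map $\Omega_\be$ to
$\Omega_{\be+\ep\al_j}$. The coefficient of $w^m$ raises depth by $m$, so on
$\Omega_\be$ only $m=\ep(\al_j|\be)+d_j$ occurs. This defines $Z_j$, and (\ref{YX})
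gives the second relation in (\ref{X}). The $e^\al$ permute the lines $\Omega_\be$
transitively and $X_j^\ep(w)\ne0$, so $Z_j$ vanishes on none of them.

(c) Let $M'$ be the subspace generated. For $u\in\Omega_\be$, normal ordering gives
\[
X^\ep_{j_1}(w_1)\cdots X^\ep_{j_m}(w_m)u
=G\cdot\Gamma^-_{j_1}(w_1)\cdots\Gamma^-_{j_m}(w_m)\,Z_{j_1}\cdots Z_{j_m}u,
\]
where $G$ is a nonzero element of the field $\K((w_1))\cdots((w_m))$. Divide by $G$.
Since the $Z_j$ are bijective, every product of coefficients of the $\Gamma_j^-(w)$
maps $\Omega$ into $M'$. These coefficients generate $S$, so $M'=M$. \epf

The $Z_j$ are the operators usually written $e^{\ep\al_j}$. An operator that commutes
with the $a_j(k)$, adds $\la_1$ to the classical weight and commutes with the $Z_j$ as
in (\ref{X}) is unique up to a scalar on each $V(\La)$. Thus $e^{\la_1}$ is the usual
lattice shift, with definite commutation signs and a definite normalization.

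\section{Bosonization of the level one vertex operators}

Let $(\la,\mu)$ be $(\La_0,\La_1)$ or $(\La_1,\La_0)$ for $A_{2n-1}^{(2)}$, and let
$\la=\mu$ be of level one in the other types. Then $e^{\pm\la_1}$ maps $V(\la)$ to
$V(\mu)$. A {\it vertex operator} of type I ($\ep=+$) or type II ($\ep=-$) is a nonzero
$U$-linear map
\[
\Phi:V(\la)\longrightarrow V(\mu)\,\widehat\otimes\,W_z
\qquad\mbox{or}\qquad
\Phi:V(\la)\longrightarrow W_z\,\widehat\otimes\,V(\mu),
\]
with values in Laurent series in $z$, whose coefficient of $z^m$ raises depth by $m$.
Thus the leading term of $\Phi|\la\rangle$ is $|\mu\rangle\otimes v^\circ$ or
$v^\circ\otimes|\mu\rangle$, with $v^\circ\in W$ independent of $z$, as in \cite{JM}.
For these pairs $\Phi$ exists and is unique up to a scalar \cite{FR,DJO}.

Let $\Phi_a$ be the components of $\Phi$ in the given basis of $W$, and let $\nu_a$ be
the weights of the basis vectors. The coproduct gives
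\[
\begin{array}{ll}
\sum_b(f_i)_{ab}\Phi_b=\Phi_af_i-q^{-(\al_i|\nu_a)}f_i\Phi_a&\quad(\ep=+),\\[4pt]
\sum_b(e_i)_{ab}\Phi_b=\Phi_ae_i-q^{(\al_i|\nu_a)}e_i\Phi_a&\quad(\ep=-),
\end{array}
\]
with the matrices of $W_z$ on the left. With the matrices of Section 2, these relations
express all components through the coefficient $\phi$ of the vector $v$ of (\ref{y}).
In particular $\phi\ne0$. In the notation of \cite{JM}, $\phi$ is $\Phi_{\ov1}$,
$\Phi_1^*$, $\Phi_1$ or $\Phi_{\ov1}^*$.

By (V1), any nonzero $u\in W_z$ of weight $\nu\notin\Z\delta$ has a well defined
coefficient $\Phi_u:V(\la)\to V(\mu)((z))$, and $\Phi_{cz^mu}=c^{-1}z^{-m}\Phi_u$.
Write $g_i=e_i$ if $\ep=+$ and $g_i=f_i$ if $\ep=-$.

\begin{prop}\label{P:step}
If $u$ is $i$-admissible, then $[\Phi_u,g_i]=0$ and $T_i\Phi_uT_i^{-1}=\Phi_{T_iu}$.
\end{prop}

\pf The $\al_i$-strings of weight spaces split $W_z$ into finite dimensional
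$U_i$-modules. Projecting $\Phi$ to one of them gives an ordinary homomorphism of
integrable $U_i$-modules. So (T1) and (T3) apply string by string, and we have
\[
\Phi g_i=\Delta(g_i)\Phi,\qquad
\Phi T_i^{-1}=\Bigl(1+\sum_{m\ge1}\rho_mf_i^m\otimes e_i^m\Bigr)
(T_i^{-1}\otimes T_i^{-1})\Phi .
\]
Take the coefficient of $u$. By (\ref{end}), a term ending with a positive power of
$g_i$ on the factor $W_z$ contributes nothing. This removes one term of $\Delta(g_i)$
and the whole sum over $m$. What remains is $\Phi_ug_i=g_i\Phi_u$ and
$\Phi_uT_i^{-1}=T_i^{-1}\Phi_{T_iu}$. \epf

\begin{prop}\label{P:cov}
For $\al\in Q$ and $1\le j\le n$,
\[
\phi\,e^\al=y^{\ep(\la_1|\al)}e^\al\phi,\qquad [\phi,X_j^\ep(w)]=0.
\]
\end{prop}

\pf Let $\be\in P$ be dominant and write $Y^\be=\pi T$, with $T=T_{i_l}\cdots T_{i_1}$.
Propositions \ref{P:walk}(a) and \ref{P:step} give $T\phi T^{-1}=\Phi_{Tv}$. If
$\be\in Q$, this reads $e^\be\phi e^{-\be}=y^{-\ep(\la_1|\be)}\phi$ by Proposition
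\ref{P:walk}(b). Dominant elements generate $Q$, so the first relation follows.

Now let $\be\in P$ be any dominant element, and put $i=\pi^{-1}(j)$. The weight
$\nu=\pi^{-1}\tau_\be(-\ep\la_1)$ of $Tv$ satisfies
$\ep(\nu|\al_i)=-(\la_1|\al_j)\le0$. Hence $\Phi_{Tv}$ commutes with $g_i$, which means
that $\phi$ commutes with $T^{-1}(g_i)=Y^{-\be}(g_j)$. By the first relation we may add
any element of $Q$ to $\be$ in this conclusion. So it holds for all $\be\in P$, and
(\ref{x}) gives the second relation. \epf

Put $p=p_1$ and $o=o_1$. Thus $p=2$ for $D_{n+1}^{(2)}$ and $p=1$ otherwise. For
nonzero $k\in p\Z$, let $a_{\ov1}(k)$ be the unique linear combination of the $a_j(k)$
such that, on $M$,
\begin{equation}\label{dual}
[a_j(l),a_{\ov1}(k)]=\delta_{j1}\delta_{k+l,0}.
\end{equation}
We can now state the theorem of Jing and Misra, for both types of vertex operator, for
both $V$ and $V^*$, and in any scale $\ka$.

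\begin{theorem}\label{T:main}
Let $y$ be given by {\rm(\ref{y})}. Put $x=-oy^p$ and
$N_{\la\mu}=(|\la_1|^2+|\ov\la|^2-|\ov\mu|^2)/2$. Then
\begin{equation}\label{main}
\phi=b\,A\,B\,e^{\ep\la_1}\,y^{\ep\partial_{\la_1}+N_{\la\mu}}
\end{equation}
for a constant $b\in\K^\times$, where
\[
A=\exp\Bigl(\ep\sum_{l\ge1}\frac{[pl/d_1]_1}{l}q^{\ep pl/2}a_{\ov1}(-pl)\,x^l\Bigr),\quad
B=\exp\Bigl(\ep\sum_{l\ge1}\frac{[pl/d_1]_1}{l}q^{\ep pl/2}a_{\ov1}(pl)\,x^{-l}\Bigr).
\]
In the scale $\ka=-oq^{h^\vee+1}$ we have $\eta=-oqz$, and $x$ takes these values:
\[
\begin{array}{l|c|c|c}
&\Phi_{\ov1}\ ({\rm I})&\Phi_1^*\ ({\rm I}),\ \ \Phi_1\ ({\rm II})
&\Phi^*_{\ov1}\ ({\rm II})\\ \hline
A_{2n-1}^{(2)}&-q^{2n+1}z&qz&-q^{-2n+1}z\\
D_{n+1}^{(2)}&(-1)^nq^{4n+2}z^2&(-1)^nq^2z^2&(-1)^nq^{-4n+2}z^2\\
A_{2n}^{(2)}&-q^{2n+2}z&qz&-q^{-2n}z\\
D_4^{(3)}&q^7z&qz&q^{-5}z
\end{array}
\]
\end{theorem}

\pf The generators $\ka e_0,\ka^{-1}f_0$ have the same relations and coproduct as
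$e_0,f_0$, and act on $W_z$ with $\ka z$ in place of $z$. So we may take $\ka=1$.
Write $\delta_j=\delta_{j1}$. From (\ref{dual}) and $\sum_lt^l/l=-\log(1-t)$ we get
\begin{equation}\label{ope}
\Gamma_j^+(w)A=(1-x/w^p)^{\delta_j}A\,\Gamma_j^+(w),\qquad
B\,\Gamma_j^-(w)=(1-w^p/x)^{\delta_j}\Gamma_j^-(w)B .
\end{equation}

We first prove (\ref{main}) on $\Omega$. Let $0\ne u\in\Omega_\be\subset V(\la)$.
Since $\phi$ adds $\ep\la_1$ to the classical weight, we have
$\phi u=F_\be\otimes e^{\ep\la_1}u$ for a unique $F_\be\in S((z))$. The first relation
of Proposition \ref{P:cov} says that
\begin{equation}\label{shift}
F_{\be+\al}=y^{\ep(\la_1|\al)}F_\be\qquad(\al\in Q).
\end{equation}
Apply the second relation to $u$, use (\ref{X}), and cancel $w^{\ep(\al_j|\be)+d_j}$:
\[
(ow^p)^{\delta_j}\,\Gamma_j^-(w)\Gamma_j^+(w)F_\be\otimes e^{\ep\la_1}Z_ju
=\phi\bigl(\Gamma_j^-(w)Z_ju\bigr).
\]
The right side is a power series in $w$ with constant term
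$F_{\be+\ep\al_j}\otimes e^{\ep\la_1}Z_ju$, and $\Gamma_j^-(w)$ is a power series with
constant term $1$. By (\ref{shift}), therefore,
\[
(ow^p)^{\delta_j}\,\Gamma_j^+(w)F_\be=y^{p\delta_j}F_\be+(\mbox{positive powers of }w).
\]
On the other hand, $\Gamma_j^+(w)F_\be$ is $F_\be$ plus terms in
$w^{-p_j},w^{-2p_j},\dots$. The two descriptions together force
\[
\Gamma_j^+(w)F_\be=(1+oy^p/w^p)^{\delta_j}F_\be=(1-x/w^p)^{\delta_j}F_\be .
\]
By (\ref{ope}), $A^{-1}F_\be$ is fixed by every $\Gamma_j^+(w)$. It is then killed by
all $a_j(k)$, $k>0$, so it lies in $\K((z))$. The depth of $e^{\ep\la_1}u$ exceeds that
of $u$ by $\ep(\la_1|\be)+N_{\la\mu}$, so only this power of $z$ occurs. Hence
$F_\be=b\,y^{\ep(\la_1|\be)+N_{\la\mu}}A$, and $b$ does not depend on $\be$ by
(\ref{shift}). As $B$ fixes $\Omega$, this is (\ref{main}) on $\Omega$.

Let $\phi_0$ be the right side of (\ref{main}). By (\ref{X}) and (\ref{ope}), the
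products $\phi_0X_j^\ep(w)$ and $X_j^\ep(w)\phi_0$ are the same normally ordered
operator multiplied by
\[
\bigl(y^p(1-w^p/x)\bigr)^{\delta_j}\qquad\mbox{and}\qquad
\bigl(ow^p(1-x/w^p)\bigr)^{\delta_j}
\]
respectively. Both factors equal $(y^p+ow^p)^{\delta_j}$. So $\phi-\phi_0$ commutes
with all $X_j^\ep(w)$ and vanishes on $\Omega\cap V(\la)$. By Proposition
\ref{P:fock}(c) it is zero. Finally $b\ne0$ because $\phi\ne0$, and the table is
obtained by substituting the values of $\xi$. \epf

The following remarks make the formula fully explicit and compare it with \cite{JM}.
They are not used in the proof.

\medskip\noindent{\bf Remark 1} (the dual bosons). The system (\ref{dual}) is
tridiagonal. Its solution is $a_{\ov1}(k)=-k[d_1][k]^{-2}\sum_j[d_j]u_ja_j(k)$, where,
with $t=q^k$,
\[
u_j=\frac{t^{m-j}+(-1)^kt^{j-m}}{p_j\,(t^m+(-1)^kt^{-m})}\quad
\Bigl(A_N^{(2)},\ m=\frac{N+1}2\Bigr),\qquad
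u_j=\frac{t^{n-j}+t^{j-n}}{2(t^n+t^{-n})}\quad(D_{n+1}^{(2)}).
\]
For $D_4^{(3)}$ put $s=t+t^{-1}$. Then $(u_1,u_2)$ is $(s,1)/(s^2-3)$ if $3\mid k$,
and $(1/s,0)$ otherwise.

\medskip\noindent{\bf Remark 2} (the constant). Write
$e^{-\ep\la_1}|\mu\rangle=f|\la\rangle$, where $f$ is a multiple of a monomial in the
$f_i$ of weight $-\nu$, and let $m$ be the depth of this vector. Apply $\Phi$ and take
the coefficient of $|\mu\rangle$. The coproduct shows that $by^{-m}$ is the coefficient
of $v$ in $fv^\circ$ for type I, and in $q^{-(\mu|\nu)}fv^\circ$ for type II. For
instance, for type I in $A_{2n-1}^{(2)}$ with $\la=\La_0$ and $v^\circ=v$, we have
$f=1$ and $b=1$. In general the value $b=1$ that \cite{JM} gives for $\la=\La_0$ should
be read as a normalization, which can be arranged by rescaling $v^\circ$ or
$e^{\ep\la_1}$.

\medskip\noindent{\bf Remark 3} (the scale). The conventions of \cite{JM} give
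$x_1^-(p)v_1=x\cdot x_1^-(0)v_1$ in $V_z$, with $x$ from the middle column of the
table. To compare with scale one, take $\be\in Q$ with $(\be|\al_1)=p$. Proposition
\ref{P:walk}(b) and the braid group relation $Y^\be=T_1Y^{\be-\al_1}T_1$ (for
$A_2^{(2)}$, use $Y^{\al_1}=T_0T_1$ instead) give
\[
x_1^-(p)v_1=oY^\be f_1Y^{-\be}v_1=-o(q^{1-h^\vee}z)^pf_1v_1 .
\]
So our generators of degree $k$ have to be multiplied by $(-oq^{h^\vee})^k$. They need a
further factor $\gamma^k$, invisible on $V_z$, because the formula for $e_0$ in
\cite{JM} contains no $\gamma$, while our $x_j^-(1)$ is $\gamma^{-1}t_j$ times a
polynomial in the $e_i$. At level one this is the scale $\ka=-oq^{h^\vee+1}$.

\medskip\noindent{\bf Remark 4} (the printed formulas). We refer to the arXiv version
of \cite{JM}. For $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ and $D_4^{(3)}$, the series $A$ and
$B$ are the exponentials printed there, except for a doubled minus sign in $\Phi_1$ and
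for the factor $[k]$, which must be $[2k]_1$ in $A_2^{(2)}$. For $D_{n+1}^{(2)}$ several
factors are misprinted. For example, $q^{-(2n+1)k}$ and $q^{(4n-5)k}$ should be
$q^{-(4n+1)k}$ and $q^{(4n-3)k}$.

In the lattice factor, the sign of $y$ depends on the commutation signs of $e^{\la_1}$,
which are left implicit in \cite{JM} and are fixed here by (\ref{X}). Up to this sign
the bases agree, except that $q^{-2n+2}z$ should be $q^{-2n+1}z$. The constant in the
exponent must be $N_{\la\mu}$ for $v^\circ$ to be independent of $z$. Any other value
multiplies $\Phi$ by a monomial. For $A_2^{(2)}$ with $o=1$, the theorem gives the
factors $(q^4z)^{\partial+1/2}$ and $(-qz)^{-\partial+1/2}$, and both formulas for $V$
agree, up to the constant $b$, with those used in \cite{HYZ}.

\end{document}
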